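\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\vphi}{\varphi}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\up}[1]{{{}^{#1}\!}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Frobenius and Koszul algebras]
{An elementary proof of the Frobenius characterization of Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nguyen and Vu proved that a standard graded algebra $R$ of positive
characteristic is Koszul if and only if some non-zero finitely generated
graded module has a Frobenius pushforward of finite regularity. We give a
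short proof of this theorem and of its extension to endomorphisms of order
at least $2$. It uses only basic properties of minimal free resolutions.
In particular, it does not quote the theorem of Avramov and Peeva that the
regularity of the residue field is zero or infinite. We reprove that
theorem in a few lines, without DG algebras.
\end{abstract}

\maketitle

\section{Introduction}

Many properties of a commutative ring can be read off from the free
resolution of one well-chosen module. Let $R$ be a standard graded
commutative algebra over a field $k$, with graded maximal ideal $\mm$.
A graded $R$-module $N$ has \emph{regularity}
\[
\reg_R N=\sup\{j-i:\Tor^R_i(k,N)_j\neq0\},
\]
and $R$ is \emph{Koszul} when $\reg_Rk=0$. Over a Koszul algebra all finitely
generated graded modules have finite regularity, by Avramov and Eisenbud
\cite{AE}. Settling a conjecture from that paper, Avramov and Peeva
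\cite{AP} showed that $\reg_Rk<\infty$ already forces $R$ to be Koszul.

In characteristic $p>0$ the Frobenius map $\phi$ provides further test
modules. Write $\up{\phi^e}M$ for the module $M$ with scalars restricted
along $\phi^e$. After work of Kunz \cite{K} and Rodicio \cite{Rod}, it was
shown by Avramov, Hochster, Iyengar and Yao \cite{AHIY} that a local ring is
regular as soon as $\up{\phi^e}M$ has finite flat dimension for one $e>0$
and one finitely generated $M\ne0$. Nguyen and Vu found the counterpart for
Koszul algebras. They grade $\up{\phi^e}M$ by
\begin{equation}\label{veronese}
(\up{\phi^e}M)_u=M_{qu}\oplus M_{qu+1}\oplus\dots\oplus M_{qu+q-1},
\qquad q=p^e.
\end{equation}

\begin{thm}[{\cite[Theorem 1.1]{NV}}]\label{frobenius}
A standard graded algebra $R$ over a field $k$ of characteristic $p>0$ is
Koszul if and only if $\reg_R\up{\phi^e}M<\infty$ for some $e>0$ and some
non-zero finitely generated graded $R$-module $M$.
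\end{thm}

The statement in \cite{NV} assumes $k$ to be $F$-finite, which we shall not
need. It is accompanied there by two results valid in any characteristic.
A ring homomorphism $\vphi\colon R\to S$ of standard graded algebras has
\emph{order} $d\ge1$ if $\vphi(R_j)\subseteq S_{dj}$ for all $j$. It need not
be finite or linear over a field. The regularity $\reg_\vphi M$ over such a
map is recalled in Section~\ref{homomorphisms}.

\begin{thm}[{\cite[Theorem 1.2]{NV}}]\label{endomorphism}
Let $\psi$ be an endomorphism of order $d\ge2$ of a standard graded algebra
$R$. If $\reg_\psi M<\infty$ for some non-zero finitely generated graded
$R$-module $M$, then $R$ is Koszul.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{NV}}]\label{descent}
Let $\vphi\colon R\to S$ have order $1$, with $S$ Koszul. Let $M$ be a
complex of graded $S$-modules whose homology modules $H_i(M)$ are finitely
generated, zero for $i\ll0$, and not all zero. If $\reg_\vphi M<\infty$, then
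$R$ is Koszul.
\end{thm}

The only proof of Theorems \ref{frobenius} and \ref{endomorphism} known to
us is the original one. It develops factorization, comparison and
composition theorems for regularity over homomorphisms. These are used to
replace $\psi$ by a high power, whose image lies in a Veronese subring that
is Koszul by \cite{ERT}. One then applies Theorem~\ref{descent}, whose proof
in turn relies on the Avramov--Peeva theorem:

\begin{thm}[\cite{AP}]\label{AP}
If $R$ is a standard graded $k$-algebra and $\reg_Rk<\infty$, then
$\reg_Rk=0$.
\end{thm}

In this note we prove all four theorems from scratch, in two steps. The first
is a single inequality, Proposition~\ref{inequality}. Let $\rho_n(R)$ be the
regularity of $k$ measured in homological degrees at most $n$. Under the
hypothesis of Theorem~\ref{endomorphism} the inequality reads
\[
d\,\rho_n(R)\le\rho_n(R)+b,
\]
with $b$ independent of $n$. Hence $\reg_Rk$ is finite, and there is no need
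to iterate $\psi$ or to pass to a subring. The second step is a new proof of
Theorem~\ref{AP}, in which the last linear strand of the resolution of $k$ is
tensored with the rest of that resolution. Some proof of Theorem~\ref{AP}
belongs in a complete account, since in characteristic $p$ it is the case
$M=k$ of Theorem~\ref{frobenius}.

Both steps have antecedents. The idea in the first, of tensoring once more
with the residue field and estimating the result by homology, comes from the
proof of Theorem~\ref{descent} in \cite[Section 6]{NV}, where Apassov
\cite{Apa} and Iyengar are credited. Related degree estimates appear in
\cite[Section 1]{ACI}. What we add is to retain the order $d$ and the cutoff
$n$, so that the estimate can be applied with $S=R$. As for the second step,
Avramov and Peeva also obtain a contradiction from the last non-linear part
of the resolution. They work with the divided power algebra structure of a
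minimal Tate resolution, and they treat all positive gradings. Our argument
is for standard gradings and needs no multiplicative structure. The linear
strands that it uses are a familiar tool; see \cite[1.11]{HI}.

Section~\ref{preliminaries} contains two standard lemmas. The two steps occupy
Sections \ref{homomorphisms} and \ref{residue}, and they are combined in
Section~\ref{proofs}.

\section{Preliminaries}\label{preliminaries}

\subsection*{Graded complexes}
Complexes consist of graded modules and maps of internal degree $0$. Apart
from the complex $M$ of Theorem~\ref{descent}, they vanish in negative
homological degrees. An element of homological degree $i$ and internal degree
$j$ has \emph{bidegree} $(i,j)$ and \emph{weight} $j-i$. We put
\[
h(X)=\sup\{j-i:H_i(X)_j\ne0\}.
\]

A complex $G$ is \emph{free} if each $G_i$ is a finitely generated graded free
module, and then we fix homogeneous bases. A free complex is \emph{minimal} if
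$\partial G\subseteq\mm G$, that is, if $\overline G=G\otimes_Rk$ has zero
differential. Tensoring with a free complex preserves quasi-isomorphisms, and
a tensor product of minimal complexes is minimal. The letter $F$ always
denotes the minimal free resolution of $k$ over $R$. Thus $\reg_Rk$ is the
supremum of the weights of the basis elements of $F$.

\subsection*{Tensor products}

\begin{lem}\label{support}
Let $X$ be a complex and $G$ a free complex. If $H_i(X\otimes_RG)_j\ne0$, then
$G$ has a basis element of some bidegree $(a,u)$, with $0\le a\le i$, such that
$H_{i-a}(X)_{j-u}\ne0$. In particular, if the basis elements of $G$ have weight
at most $w$, then
\[
h(X\otimes_RG)\le h(X)+w.
\]
\end{lem}

\begin{proof}
Filter $X\otimes_RG$ by the subcomplexes $X\otimes_RG_{\le a}$, where
$G_{\le a}$ is the part of $G$ in homological degrees at most $a$. The term
with $a=i+1$ already computes $H_i$. By the long exact sequences, one of the
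successive quotients has homology in bidegree $(i,j)$. The $a$-th quotient is
a direct sum of copies of $X$, each shifted by the bidegree of a basis element
of $G_a$.
\end{proof}

The next lemma is an instance of the uniqueness of minimal resolutions.

\begin{lem}\label{splitting}
For every minimal complex $G$ there is an isomorphism of complexes of graded
$R$-modules $\overline G\otimes_kF\cong G\otimes_RF$.
\end{lem}

\begin{proof}
Both sides are minimal complexes, and the augmentation $F\to k$ induces a
surjective quasi-isomorphism from each of them to $\overline G$. By freeness,
the first of these maps lifts along the second, giving a quasi-isomorphism
$\alpha\colon\overline G\otimes_kF\to G\otimes_RF$. Its cone is an exact free
complex, hence contractible, so $\alpha\otimes_Rk$ is a quasi-isomorphism too.
The source and target of $\alpha\otimes_Rk$ have zero differential, so this map
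is bijective. By Nakayama's lemma, so is $\alpha$.
\end{proof}

\section{Regularity over homomorphisms}\label{homomorphisms}

Let $\vphi\colon(R,\mm,k)\to(S,\nn,l)$ be a homomorphism of order $d\ge1$
between standard graded algebras. Write $\vphi^*F$ for the complex
$F\otimes_RS$, graded so that $R(-j)$ becomes $S(-dj)$. It is minimal, because
$\vphi(\mm)\subseteq\nn$. Let $M$ be a non-zero finitely generated graded
$S$-module or, more generally, a complex as in Theorem~\ref{descent}. For a
finite sequence $\bsx$ of forms of positive degree in $S$, let $K[\bsx]$ be the
Koszul complex over $S$. The empty sequence is allowed and gives $K[\bsx]=S$.

In this notation, the definition in \cite[Section 4]{NV}, which is modeled on
\cite{AIM,AHIY}, is
\[
\reg_\vphi M=\sup\Big\{\frac{j-di}{d}:
H_i(\vphi^*F\otimes_SK[\bsx]\otimes_SM)_j\ne0\Big\},
\]
where $\bsx$ is a sequence of forms of degree $d$ minimally generating $\nn^d$
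modulo $\vphi(\mm)S$. So if $\reg_\vphi M<\infty$, there are a sequence $\bsx$
and an integer $c$ such that
\begin{equation}\label{vanishing}
H_i(\vphi^*F\otimes_SK[\bsx]\otimes_SM)_j=0\qquad\text{whenever }j>di+c.
\end{equation}
This is all that we use, and the choice of $\bsx$ plays no role.

For $n\ge0$, let $\rho_n(R)$ be the largest weight of a basis element of
$F_0,\dots,F_n$, and define $\rho_n(S)$ in the same way. These are non-negative
integers, and $\reg_Rk=\sup_n\rho_n(R)$.

\begin{prop}\label{inequality}
If \eqref{vanishing} holds for some $\bsx$ and $c$, then there is an integer $b$
such that
\[
d\,\rho_n(R)\le\rho_n(S)+b\qquad\text{for all }n\ge0.
\]
\end{prop}

\begin{proof}
Let $P$ be the minimal free resolution of $M$. If $M$ is a complex, $P$ is a
non-zero bounded below complex of finitely generated graded free modules with
$\partial P\subseteq\nn P$ that is quasi-isomorphic to $M$ (see \cite{Rob}).
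After a shift, which only changes $c$, we may assume that $P$ starts in
homological degree $0$. Let $m$ be the degree of a basis element of $P_0$. The
complex
\[
G=\vphi^*F\otimes_SK[\bsx]\otimes_SP
\]
is minimal, and $H_i(G)_j=0$ for $j>di+c$ by \eqref{vanishing}.

Put $w=\rho_n(R)$, and choose $i\le n$ such that $F_i$ has a basis element of
degree $i+w$. Then $G_i$ has a basis element of degree $j=d(i+w)+m$. If $E$ is
the minimal free resolution of $l$ over $S$, we get
\[
H_i(G\otimes_SE)_j\cong(G_i\otimes_Sl)_j\ne0.
\]
By Lemma~\ref{support}, $E$ has a basis element of bidegree $(a,u)$, with
$0\le a\le n$, such that $H_{i-a}(G)_{j-u}\ne0$. Hence $j-u\le d(i-a)+c$, and
therefore
\[
dw\le u-da+c-m\le(u-a)+c-m\le\rho_n(S)+c-m.
\]
Take $b=c-m$.
\end{proof}

\section{The regularity of the residue field}\label{residue}

\subsection*{Truncation by weight}
For a minimal complex $G$ and an integer $s$, let $G^{<s}$ be the submodule
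generated by all elements of weight less than $s$. By its definition, it is
preserved by isomorphisms of complexes. Since $R$ is non-negatively graded,
$G^{<s}$ is spanned by the basis elements of weight less than $s$. It is also a
subcomplex. Indeed, if $g$ has weight $w$, then $\partial g$ has weight $w+1$
and lies in $\mm G$, so it involves only basis elements of weight at most $w$.
Thus $G^{<s}$ and $G/G^{<s}$ are minimal complexes.

\begin{lem}\label{truncation}
Let $G\ne0$ be a minimal complex all of whose basis elements have the same
weight $w$. Then for every $s$,
\[
h(G\otimes_RF^{<s})=w+h(F^{<s}).
\]
\end{lem}

\begin{proof}
Applying $(-)^{<w+s}$ to the isomorphism of Lemma~\ref{splitting} gives
$\overline G\otimes_kF^{<s}\cong G\otimes_RF^{<s}$. The left side is a non-empty
direct sum of copies of $F^{<s}$, each shifted by a bidegree of weight $w$.
\end{proof}

\subsection*{The last strand}

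\begin{proof}[Proof of Theorem \ref{AP}]
Suppose that $r=\reg_Rk$ satisfies $0<r<\infty$, and put
\[
U=F^{<r},\qquad L=F/U.
\]
The basis elements of $U$ have weight at most $r-1$. Those of $L$ all have weight
$r$, and $L\ne0$. Moreover $U_0=F_0=R$ and $L_0=0$.

We first check that $h(U)$ is an integer. As $H_0(U)_0=k$, we have $h(U)\ge0$.
Let $K$ be the Koszul complex on a basis of $R_1$. It is minimal and its basis
elements have weight $0$. Its homology has finite length, because $R_1$
generates $\mm$. Lemmas \ref{truncation} and \ref{support} give
\begin{equation}\label{finite}
h(U)=h(K\otimes_RU)\le h(K)+r-1<\infty.
\end{equation}

Next, $H_i(F)=0$ for $i>0$ and $H_0(L)=0$, so all the connecting maps
$H_i(L)_j\to H_{i-1}(U)_j$ are injective. Thus $h(L)\le h(U)-1$. Now apply the
same two lemmas with $L$ in place of $K$:
\[
r+h(U)=h(L\otimes_RU)\le h(L)+r-1\le h(U)+r-2.
\]
This is a contradiction.
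\end{proof}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{descent}]
Since $S$ is Koszul, $\rho_n(S)=0$ for all $n$. Proposition~\ref{inequality}
gives $\reg_Rk\le b$, and $R$ is Koszul by Theorem~\ref{AP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endomorphism}]
The hypothesis implies \eqref{vanishing} with $S=R$ and $\vphi=\psi$.
Proposition~\ref{inequality} then gives $(d-1)\rho_n(R)\le b$ for all $n$. As
$d\ge2$, it follows that $\reg_Rk<\infty$, and $R$ is Koszul by
Theorem~\ref{AP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frobenius}]
The module $\up{\phi^e}k$ is a direct sum of copies of $k$ in degree $0$, so it
has the same regularity as $k$. If $R$ is Koszul, we may therefore take $M=k$.

Conversely, suppose that $\reg_R\up{\phi^e}M\le s$ for an integer $s$. The map
$\psi=\phi^e$ has order $q=p^e\ge2$. The complexes $F\otimes_R\up{\psi}M$ and
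$\psi^*F\otimes_RM$ agree as complexes of abelian groups, and comparing their
gradings by means of \eqref{veronese} yields
\[
\Tor_i^R(k,\up{\psi}M)_u\cong
\bigoplus_{j=qu}^{qu+q-1}H_i(\psi^*F\otimes_RM)_j.
\]
The left side vanishes for $u>i+s$. Hence \eqref{vanishing} holds with $\bsx$
empty, $d=q$ and $c=qs+q-1$. As in the preceding proof,
Proposition~\ref{inequality} gives $\reg_Rk<\infty$, and Theorem~\ref{AP} shows
that $R$ is Koszul.
\end{proof}

\section{Final remarks}

\begin{rem}
The assumption $d\ge2$ enters only when we divide by $d-1$. It cannot be
dropped: the module $M=R$ has regularity $0$ over the identity map of any $R$.
\end{rem}

\begin{rem}
In Section~\ref{residue}, the standard grading is needed only for
\eqref{finite}. If $R=k[x]$ with $\deg x=2$, then $\reg_Rk=1$, and the argument
stops exactly there, since $U=R$ and $h(U)=\infty$. Commutativity is used
throughout, to regard a tensor product of two complexes of $R$-modules as a
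complex of $R$-modules.
\end{rem}

\end{document}
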